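# The condition number of the Bernstein basis on a simplex, planar random walks, and signed mixtures for finite exchangeable sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact order of growth in the degree $n$ is found for the sup-norm condition number of the Bernstein basis on a simplex of any dimension. It is $2^n n^{1/4}$ on the triangle, $2^n n^{1/2}\log n$ on the tetrahedron, and $2^n n^{(m-3)/2}$ on a simplex with $m\ge5$ vertices. The same orders govern the least total variation of a signed mixing measure for exchangeable sequences of length $n$ on $m$ letters. Each Bernstein coefficient is bounded from both sides in terms of the return of a planar random walk to a neighbourhood of the origin. A mixing measure of optimal order is given explicitly by Jacobi and Hahn polynomials.

## 1. Introduction

This paper determines how large the Bernstein coefficients of a polynomial bounded on a simplex can be. Let $\Delta=\{x\in\mathbb R_+^m:\sum_j x_j=1\}$, where $m\ge2$. Every real polynomial $f$ of degree at most $n$ on $\Delta$ has a unique expansion

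$$
f=\sum_{\alpha}b_\alpha(f)B_\alpha,\qquad B_\alpha(x)=\binom n\alpha x^\alpha, \tag{1.1}
$$

over the vectors $\alpha$ of $m$ non-negative integers with sum $n$. Put

$$
\|b_\alpha\|=\sup\{|b_\alpha(f)|:\deg f\le n,\ \max_\Delta|f|\le1\},\qquad \kappa(n,m)=\max_\alpha\|b_\alpha\|.
$$

The $B_\alpha$ form a non-negative partition of unity, so $\kappa(n,m)$ is the *condition number* of the Bernstein basis in the sup norm.

For the interval, Lyche [8] showed that $\kappa(n,2)$ has order $2^n$. For $m\ge3$, Lyche and Scherer obtained an upper bound growing like $m^n$ in [9], and improved it to $O(n^{m-1}2^n)$ in [10]. Restriction to an edge gives a lower bound of order $2^n$. To our knowledge, the exact order has not been determined for any $m\ge3$.

We will prove that there are absolute constants $c,C>0$ such that, for all $n\ge m\ge2$,

$$
c^m\,2^n\omega(n,m)\le\kappa(n,m)\le C^m\,2^n\omega(n,m),
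\qquad
\omega(n,m)=\begin{cases}1,&m=2,\\ n^{1/4},&m=3,\\ n^{1/2}\log n,&m=4,\\ (n/m)^{(m-3)/2},&m\ge5.\end{cases} \tag{1.2}
$$

More precisely, we will:

1. bound $\|b_\alpha\|$ from above, in Section 3, in terms of a planar walk with step lengths $\alpha_1,\dots,\alpha_m$;
2. construct, in Section 4, bounded polynomials that give a corresponding lower bound for every $\alpha$;
3. deduce (1.2) in Section 5, and show that the exponential rate remains $2$ for growing $m$ if and only if $m=o(n)$;
4. show, in Section 6, that the functionals $b_\alpha$ are represented by explicit polynomial densities whose largest $L^1$ norm has the optimal order.

The walk explains why the triangle and the tetrahedron are exceptional. In these cases the nearly flat closed paths dominate the probability of returning close to the origin. For four equal steps this is the known logarithmic singularity of the density at the origin [1].

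The upper bound combines Cauchy's formula with the classical estimate of a form by the Lie norm (see, e.g., [12]). The lower bound superposes high powers of linear forms, a device familiar from the Ryll–Wojtaszczyk polynomials [11] and their later constructions. Each power is concentrated near a great circle. The difficulty is that the circles we need can focus at common points, where their contributions add up. We remove this effect with a factor of degree $2m$ that vanishes where focusing can occur and has little effect on the coefficient under study.

The quantity $\kappa(n,m)$ also has a probabilistic meaning. A finite exchangeable sequence need not be a mixture of i.i.d. sequences, but it is always a *signed* mixture [4, 5, 6]. Janson, Konstantopoulos and Yuan [4] asked how the total variation of the mixing measure behaves as a function of the length $n$. Janson [3] recast the question in terms of tensor norms and obtained several bounds. For an alphabet of $m$ letters the optimal bound equals $\kappa(n,m)$, as is recalled in Section 2. Thus (1.2) gives its order of growth for every fixed finite alphabet. We do not determine the leading constants, and for $m$ comparable to $n$ the estimate (1.2) is accurate only to within an exponential factor.

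## 2. Bernstein coefficients, urns and planar walks

We write $x^\alpha=\prod_jx_j^{\alpha_j}$, with $0^0=1$, and $\binom n\alpha=n!/\prod_j\alpha_j!$. For $z,w\in\mathbb C^m$, the product $z\cdot w=\sum_jz_jw_j$ is bilinear, and $|z|^2=z\cdot\bar z$. A *form* is a homogeneous polynomial with complex coefficients. For a form $F$, we denote by $[y^\beta]F$ its coefficient of $y^\beta$, and by $\|F\|$ its maximum modulus on the unit sphere of $\mathbb R^m$.

The letters $c,C$ denote positive absolute constants, and $C_m$ denotes a constant depending only on $m$. Their values may change between occurrences.

### 2.1. Multinomial probabilities at the mean

Given $\alpha$, set

$$
a=\frac\alpha n,\qquad p_\alpha=\binom n\alpha a^\alpha,\qquad h_\alpha=n^{-1/2}\prod_{j:\alpha_j>0}\alpha_j^{1/2}.
$$

By Stirling's formula, $k!/(k^{k+1/2}e^{-k})\in[\sqrt{2\pi},e]$ for $k\ge1$. Hence

$$
h_\alpha\le p_\alpha^{-1}\le e^mh_\alpha. \tag{2.1}
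$$

Define $p_{2\alpha}$ and $h_{2\alpha}$ in the same way, with $2n$ in place of $n$. Then $h_{2\alpha}\le2^{m/2}h_\alpha$, and therefore

$$
p_{2\alpha}/p_\alpha\ge(\sqrt2\,e)^{-m}. \tag{2.2}
$$

### 2.2. From the simplex to the sphere

**Proposition 2.1.** *For every $\alpha$,*

$$
\binom n\alpha\|b_\alpha\|=\sup\big\{\,|[y^{2\alpha}]F| : F\text{ is a form of degree }2n,\ \|F\|\le1\big\}.
$$

*Proof.* A polynomial $f$ as in (1.1) gives the form

$$
F(y)=\sum_\beta b_\beta(f)\binom n\beta y^{2\beta},
$$

and $\|F\|=\max_\Delta|f|$. Every real form of degree $2n$ that is even in each variable arises in this way.

Given an arbitrary form, multiply it by a number of modulus one to make its coefficient of $y^{2\alpha}$ non-negative. Then take its real part and average over all sign changes of the variables. These operations preserve the modulus of that coefficient and do not increase the norm. $\square$

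It follows that $\|b_\alpha\|$ is unchanged when zero entries of $\alpha$ are deleted. In one direction, set the corresponding variables to zero. In the other, regard a form in fewer variables as a form in all of them. In particular, $\kappa(n,m)$ is non-decreasing in $m$, and it is constant for $m\ge n$. Taking $f=1$ shows that $\|b_\alpha\|\ge1$.

### 2.3. Signed mixtures

A signed measure $\xi$ on $\Delta$ is a *mixing measure* for a law $Q$ on $\{1,\dots,m\}^n$ if $Q=\int x^{\otimes n}\,\xi(dx)$. Its total variation is $|\xi|(\Delta)$. The following duality is standard; compare [3].

**Proposition 2.2.** *The number $\kappa(n,m)$ is the least $M$ such that every exchangeable law on $\{1,\dots,m\}^n$ has a mixing measure of total variation at most $M$.*

*Proof.* Let $Q_\alpha$ be the law obtained by drawing, without replacement, all the balls from an urn with composition $\alpha$. A signed measure $\xi$ is a mixing measure for $Q_\alpha$ if and only if $\int B_\beta\,d\xi=\delta_{\alpha\beta}$ for all $\beta$. This says that $\xi$ represents the functional $b_\alpha$. By the Hahn–Banach and Riesz theorems, the least possible total variation is $\|b_\alpha\|$. Every exchangeable law is a convex combination of the $Q_\alpha$. $\square$

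### 2.4. Planar walks

Let $\varphi_1,\dots,\varphi_m$ be independent uniform angles, and put

$$
W_\alpha=\sum_{j=1}^m\alpha_je^{i\varphi_j}.
$$

The characteristic function of $W_\alpha$ at a planar vector of length $r$ is $\prod_jJ_0(\alpha_jr)$, where $J_0$ is the Bessel function; this is the basis of Kluyver's formula [7]. Averaging over a centred Gaussian vector with covariance $(2n)^{-1}I$ gives

$$
\mathbb E\,e^{-|W_\alpha|^2/(4n)}=2n\int_0^\infty re^{-nr^2}\prod_{j=1}^mJ_0(\alpha_jr)\,dr. \tag{2.3}
$$

We will also use the bound (see [14], Section 7.31)

$$
|J_0(t)|\le\min(1,t^{-1/2}),\qquad t>0. \tag{2.4}
$$

From now on, $\theta=(\theta_1,\dots,\theta_m)$ is uniform on $(\mathbb R/2\pi\mathbb Z)^m$, and

$$
S=S(\theta)=\sum_{j=1}^ma_je^{2i\theta_j}.
$$

Thus $nS$ has the same law as $W_\alpha$.

## 3. Upper bounds from the complex torus

For $z\in\mathbb C^m$ with $|z|=1$, define $L(z)>0$ by

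$$
L(z)^2=1+\sqrt{1-|z\cdot z|^2}\le2e^{-|z\cdot z|^2/4}. \tag{3.1}
$$

After multiplication by a number of modulus one, we may assume that $z\cdot z\ge0$. The real and imaginary parts of $z$ are then orthogonal, so

$$
z=\ell_1u+i\ell_2v,\qquad \ell_1\ge\ell_2\ge0, \tag{3.2}
$$

with $u,v\in\mathbb R^m$ orthonormal. Here $\ell_1^2-\ell_2^2=z\cdot z$ and $\ell_1+\ell_2=L(z)$.

The next estimate is classical, and we include its short proof.

**Proposition 3.1.** *If $F$ is a form of degree $2n$ and $|z|=1$, then $|F(z)|\le L(z)^{2n}\|F\|$.*

*Proof.* Take $z$ as in (3.2), and consider the polynomial

$$
P(t)=F\Big(\frac{1+t}2\,u+i\,\frac{1-t}2\,v\Big).
$$

At $t=e^{2i\psi}$ the argument of $F$ is $e^{i\psi}(u\cos\psi+v\sin\psi)$. Hence $|P|\le\|F\|$ on the unit circle, and so also on the unit disc. Finally,

$$
F(z)=(\ell_1+\ell_2)^{2n}\,P\Big(\frac{\ell_1-\ell_2}{\ell_1+\ell_2}\Big).\qquad\square
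$$

**Proposition 3.2.** *For every $\alpha$,*

$$
\|b_\alpha\|\le U_\alpha:=\frac{2^n}{p_\alpha}\,\mathbb E\,e^{-|W_\alpha|^2/(4n)}. \tag{3.3}
$$

*Proof.* Let $\zeta_j=\sqrt{a_j}\,e^{i\theta_j}$, so that $|\zeta|=1$ and $\zeta\cdot\zeta=S$. For every form $F$,

$$
a^\alpha[y^{2\alpha}]F=\mathbb E\big[F(\zeta)e^{-2i\alpha\cdot\theta}\big]. \tag{3.4}
$$

If $F$ has degree $2n$, Proposition 3.1 and (3.1) bound the modulus of the right side by $2^n\|F\|\,\mathbb E\,e^{-n|S|^2/4}$. Now apply Proposition 2.1. $\square$

## 4. Lower bounds from great circles

The lower bound has the same shape as (3.3), with a disc of radius $\sqrt n$ in place of the Gaussian weight.

**Proposition 4.1.** *There is an absolute constant $c\in(0,1)$ such that, for every $n$, $m$ and $\alpha$,*

$$
\|b_\alpha\|\ge c^m\,\frac{2^n}{p_\alpha}\,\mathbb P\big(|W_\alpha|\le\sqrt n\big). \tag{4.1}
$$

By Section 2.2 we may delete the zero entries of $\alpha$. If only one entry remains, then $|W_\alpha|=n$ and the claim is trivial.

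Moreover, $h_\alpha\le e^{n/2}$. Hence, if $n<3e^{12}m$, then $2^n/p_\alpha\le C^m$ by (2.1), and (4.1) follows from $\|b_\alpha\|\ge1$. For the rest of this section we therefore assume that

$$
\alpha_j\ge1\quad\text{for all }j,\qquad n\ge3e^{12}m. \tag{4.2}
$$

Put $\varepsilon=n^{-1/2}<1/2$ and $\Omega=\{\theta:|S(\theta)|\le\varepsilon\}$. The probability in (4.1) is $\mathbb P(\Omega)$.

### 4.1. A form attached to a nearly closed path

For $\theta\in\Omega$, define

$$
z_j=\sqrt{2a_j}\,e^{i\theta_j},\qquad\lambda=\frac S{1+\sqrt{1-|S|^2}}.
$$

Then $|z|^2=2$, $z\cdot z=2S$ and $|\lambda|\le\varepsilon$. The choice of $\lambda$ gives

$$
(z-\lambda\bar z)\cdot(z-\lambda\bar z)=2(S-2\lambda+\lambda^2\bar S)=0.
$$

Write $|z-\lambda\bar z|=\sqrt2\,\nu$. Then $\nu^2=1+|\lambda|^2-2\bar\lambda S$. Since $\bar\lambda S$ is real and lies between $|\lambda|^2$ and $|S|^2$, we have $1-2\varepsilon^2\le\nu^2\le1$.

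Set $w=(z-\lambda\bar z)/\nu$. Then $w\cdot w=0$ and $|w|^2=2$, so $\operatorname{Re}w$ and $\operatorname{Im}w$ are orthonormal. Furthermore,

$$
w_j=\frac{z_j(1-\lambda e^{-2i\theta_j})}\nu\ne0,
\qquad
|w-z|\le\sqrt2\,(1-\nu)+\sqrt2\,|\lambda|\le2\sqrt2\,\varepsilon. \tag{4.3}
$$

Our building block is the form of degree $2n$

$$
G_\theta(y)=(w\cdot y)^{2n-2m}\prod_{j=1}^m\Big((w\cdot y)^2-e^{4i\theta_j}(\bar w\cdot y)^2\Big). \tag{4.4}
$$

The product in (4.4) will supply the Jacobian $\prod_j|\sin\theta_j|$ of the map $\theta\mapsto(\cos\theta_j)_j$. This is what compensates for focusing when the $G_\theta$ are superposed.

### 4.2. The coefficient

**Proposition 4.2.** *Under (4.2), for every $\theta\in\Omega$,*

$$
\big|[y^{2\alpha}]G_\theta\big|\ge\frac{e^{-4}}2\,2^n\binom n\alpha\frac{p_{2\alpha}}{p_\alpha}.
$$

*Proof.* Put $\eta_j=\bar w_j/w_j$, so that $|\eta_j|=1$. Compare powers of $t$ in the coefficient of $y^{2\alpha}$ of $(w\cdot y+t\,\bar w\cdot y)^{2n}$. This gives

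$$
[y^{2\alpha}]\,(w\cdot y)^{2n-k}(\bar w\cdot y)^k=\binom{2n}{2\alpha}w^{2\alpha}E_k,
\qquad
E_k=\binom{2n}k^{-1}[t^k]\prod_{j=1}^m(1+t\eta_j)^{2\alpha_j}. \tag{4.5}
$$

We have $E_0=1$, and we will show that the other relevant $E_k$ are small.

By (4.3), $|\eta_j-e^{-2i\theta_j}|\le2|\lambda|/(1-|\lambda|)\le4\varepsilon$. Hence

$$
\Big|\sum_j2\alpha_j\eta_j\Big|\le2n(|S|+4\varepsilon)\le10\sqrt n.
$$

Let $1\le l\le m$. On the circle $|t|=\sqrt{l/n}$, the inequality $|1+u|\le\exp(\operatorname{Re}u+|u|^2/2)$ bounds the modulus of the product in (4.5) by

$$
\exp\big(10\sqrt n\,|t|+n|t|^2\big)=\exp(10\sqrt l+l)\le e^{11l}.
$$

Cauchy's estimate and $\binom{2n}{2l}\ge(n/l)^{2l}$ therefore give $|E_{2l}|\le(e^{11}l/n)^l$.

When (4.4) is expanded, the coefficient of $(w\cdot y)^{2n-2l}(\bar w\cdot y)^{2l}$ equals $1$ for $l=0$. For $l\ge1$ it has modulus at most $\binom ml\le(em/l)^l$. By (4.2),

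$$
\sum_{l=1}^m\binom ml|E_{2l}|\le\sum_{l\ge1}\Big(\frac{e^{12}m}n\Big)^l\le\frac12.
$$

Consequently,

$$
\big|[y^{2\alpha}]G_\theta\big|\ge\frac12\binom{2n}{2\alpha}|w^{2\alpha}|.
$$

For $|u|\le1/2$ we have $\log|1-u|\ge-\operatorname{Re}u-|u|^2$. Using (4.3) and $\nu\le1$, we obtain

$$
|w^{2\alpha}|\ge2^na^\alpha\exp\big(-2n\operatorname{Re}(\lambda\bar S)-2n|\lambda|^2\big)\ge e^{-4}\,2^na^\alpha.
$$

The claim follows because $\binom{2n}{2\alpha}a^\alpha=\binom n\alpha p_{2\alpha}/p_\alpha$. $\square$

### 4.3. The supremum on the sphere

**Proposition 4.3.** *Under (4.2), for every real unit vector $y$,*

$$
\mathbb E\big[\mathbf 1_\Omega\,|G_\theta(y)|\big]\le\pi e^{18}\,8^m/h_\alpha.
$$

*Proof.* Write $w\cdot y=re^{i\tau}$, where $0\le r\le1$. The set where $r=0$ contributes nothing. Elsewhere, (4.4) gives

$$
|G_\theta(y)|=2^mr^{2n}\prod_{j=1}^m|\sin2(\theta_j-\tau)|. \tag{4.6}
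$$

Add a common angle $t$ to all the $\theta_j$. This multiplies $S$ and $\lambda$ by $e^{2it}$, multiplies $w$ by $e^{it}$, and adds $t$ to $\tau$. It therefore preserves the law of $\theta$, the set $\Omega$ and the quantity (4.6). Averaging over $t$, with $\tau$ taken in $(-\pi,\pi]$, gives

$$
\mathbb E\big[\mathbf 1_\Omega|G_\theta(y)|\big]=\frac\pi\varepsilon\,\mathbb E\big[\mathbf 1_{\Omega\cap\{|\tau|\le\varepsilon\}}|G_\theta(y)|\big]. \tag{4.7}
$$

Suppose that $\theta\in\Omega$ and $|\tau|\le\varepsilon$. The vector $y'=\operatorname{Re}(e^{-i\tau}w)$ is a unit vector with $y\cdot y'=r$. Thus

$$
r^{2n}\le e^{-2n(1-r)}=e^{-n|y-y'|^2}.
$$

By (4.3), $|y'-\operatorname{Re}z|\le|e^{-i\tau}w-z|\le3\sqrt2\,\varepsilon$. Hence

$$
|y-\operatorname{Re}z|^2\le2|y-y'|^2+36\varepsilon^2.
$$

With $\tilde y_j=y_j/\sqrt{2a_j}$, it follows that

$$
r^{2n}\le e^{18}\exp\Big(-\frac n2|y-\operatorname{Re}z|^2\Big)=e^{18}\prod_{j=1}^me^{-\alpha_j(\tilde y_j-\cos\theta_j)^2}.
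$$

Also, $|\sin2(\theta_j-\tau)|\le2(|\sin\theta_j|+\varepsilon)$. Insert these two bounds in (4.6) and (4.7), and drop the indicator. The expectation then factorizes:

$$
\mathbb E\big[\mathbf 1_\Omega|G_\theta(y)|\big]\le\pi e^{18}4^m\sqrt n\,\prod_{j=1}^m\mathbb E\Big[(|\sin\theta_j|+\varepsilon)\,e^{-\alpha_j(\tilde y_j-\cos\theta_j)^2}\Big].
$$

Substituting $t=\cos\theta_j$, we see that the $j$th factor is at most

$$
\frac1\pi\int_{-\infty}^\infty e^{-\alpha_j(\tilde y_j-t)^2}dt+\varepsilon\le2\alpha_j^{-1/2}.
$$

This proves the claim. $\square$

*Proof of Proposition 4.1.* For $\theta\in\Omega$, let $\chi_\theta$ be the number of modulus one for which $\chi_\theta[y^{2\alpha}]G_\theta>0$. Then

$$
F=\mathbb E[\mathbf 1_\Omega\,\chi_\theta G_\theta]
$$

is a form of degree $2n$. By Propositions 4.2 and 4.3,

$$
[y^{2\alpha}]F\ge\frac{e^{-4}}2\,2^n\binom n\alpha\frac{p_{2\alpha}}{p_\alpha}\,\mathbb P(\Omega),
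\qquad
\|F\|\le\frac{\pi e^{18}8^m}{h_\alpha}.
$$

Proposition 2.1, together with (2.1) and (2.2), now yields (4.1). $\square$

## 5. The condition number

### 5.1. The order of growth

**Theorem 5.1.** *There are absolute constants $c,C>0$ such that, for all $n\ge m\ge2$,*

$$
c^m\,2^n\omega(n,m)\le\kappa(n,m)\le\max_\alpha U_\alpha\le C^m\,2^n\omega(n,m),
$$

*where $\omega$ is given by (1.2) and $U_\alpha$ by (3.3).*

*Proof.* The middle inequality is Proposition 3.2.

*Upper bound.* Let $s$ be the number of positive entries of $\alpha$. If $s=1$, then $U_\alpha\le2^n$. Suppose that $s\ge2$. By (2.4) and the arithmetic–geometric mean inequality,

$$
\prod_{j:\alpha_j>0}\sqrt{\alpha_j}\,|J_0(\alpha_jr)|\le\min(n/s,1/r)^{s/2}.
$$

Hence (2.1) and (2.3) give

$$
U_\alpha\le2e^m\,2^n\sqrt n\,I_s,\qquad I_s=\int_0^\infty re^{-nr^2}\min(n/s,1/r)^{s/2}\,dr.
$$

Bounding the minimum by $1/r$ gives $I_2\le Cn^{-1/2}$ and $I_3\le Cn^{-1/4}$. For $s\ge4$, split the integral at $r=s/n$. This gives

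$$
I_4\le\frac12+\int_{4/n}^\infty e^{-nr^2}\frac{dr}r\le C\log n,
\qquad
I_s\le\Big(\frac12+\frac2{s-4}\Big)\Big(\frac ns\Big)^{s/2-2}\quad(s\ge5).
$$

In all cases, $\sqrt n\,I_s\le C\sqrt s\,\omega(n,s)$.

It remains to check that $\omega(n,s)\le C^m\omega(n,m)$. This is clear if $m\le4$. If $s\le4<m$, then $\omega(n,s)\le n\le m\,\omega(n,m)$. If $5\le s\le m$, then

$$
\omega(n,s)\le(m/s)^{s/2}\omega(n,m)\le e^{m/2}\omega(n,m).
$$

*Lower bound.* If $n<100m$, then $2^n\omega(n,m)\le C^m$, and the bound follows from $\kappa\ge1$. Suppose that $n\ge100m$, and write $\Pi_\alpha=\mathbb P(|W_\alpha|\le\sqrt n)$. By (2.1) and (4.1), it suffices to find $\alpha$ such that

$$
h_\alpha\Pi_\alpha\ge c^m\omega(n,m). \tag{5.1}
$$

(i) *The interval.* Take $\alpha=(\lceil n/2\rceil,\lfloor n/2\rfloor)$, and write $\varphi_2=\varphi_1+\pi+t$. Then $|W_\alpha|\le1+n|t|/2$, so $\Pi_\alpha\ge cn^{-1/2}$. Since $h_\alpha\ge cn^{1/2}$, (5.1) holds.

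(ii) *The triangle.* Take $\alpha=(n-2k,k,k)$ with $k=\lfloor n/4\rfloor$. Write $\varphi_2,\varphi_3=\varphi_1+\pi+t\pm u$. Then

$$
|W_\alpha|=|n-2k-2ke^{it}\cos u|\le3+\frac n2\Big(|t|+\frac{u^2}2\Big).
$$

This is at most $\sqrt n$ when $|t|\le\frac12n^{-1/2}$ and $|u|\le n^{-1/4}$. Hence $\Pi_\alpha\ge cn^{-3/4}$. Since $h_\alpha\ge cn$, (5.1) holds.

(iii) *The tetrahedron.* Take $\alpha=(n-3k,k,k,k)$ with $k=\lfloor n/4\rfloor$. Write

$$
\varphi_1,\varphi_2=\psi\pm u,\qquad\varphi_3,\varphi_4=\psi+\pi+t\pm v.
$$

For $\psi$ modulo $2\pi$, $|t|\le1$ and $u,v\in[0,1]$, this parametrization is injective and has constant Jacobian. We have

$$
|W_\alpha|\le3+2k|\cos u-e^{it}\cos v|\le3+\frac n2\Big(|t|+\frac{|u^2-v^2|}2\Big).
$$

This is at most $\sqrt n$ when

$$
|t|\le\frac1{2\sqrt n},\qquad n^{-1/4}\le u\le1,\qquad u-\frac1{2u\sqrt n}\le v\le u.
$$

The region in the $(u,v)$ plane has area $(\log n)/(8\sqrt n)$. Hence $\Pi_\alpha\ge cn^{-1}\log n$. Since $h_\alpha\ge cn^{3/2}$, (5.1) holds.

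(iv) *Five or more vertices.* Let $q=\lfloor n/m\rfloor$, and take all $\alpha_j\in\{q,q+1\}$. The first step of the walk ends in the annulus

$$
A=\{x\in\mathbb C:q/2\le|x|\le3q/2\}.
$$

If $x\in A$, the function $\varphi\mapsto|x+\alpha_je^{i\varphi}|$ takes the value $q$ and is $2q$-Lipschitz. Each further step therefore stays in $A$ with conditional probability at least $1/(4\pi)$.

Suppose that the walk is in $A$ after $m-2$ steps. Its distance from the origin and the lengths $\alpha_{m-1},\alpha_m$ satisfy the triangle inequalities. Hence some choice of the last two angles gives $W_\alpha=0$. Changing each of them by at most $n^{-1/2}$ leaves $|W_\alpha|\le\sqrt n$. Consequently,

$$
\Pi_\alpha\ge\frac{(4\pi)^{-(m-3)}}{\pi^2n},\qquad h_\alpha\ge n^{-1/2}\Big(\frac n{2m}\Big)^{m/2}.
$$

The product of these bounds is at least $c^m(n/m)^{(m-3)/2}$, which completes the proof. $\square$

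### 5.2. Growing dimension

**Corollary 5.2.** *Let $m_n\ge2$. Then $\kappa(n,m_n)^{1/n}\to2$ if and only if $m_n=o(n)$.*

*Proof.* For $m\le n$, Theorem 5.1 gives

$$
\log\kappa(n,m)=n\log2+\frac m2\log\frac nm+O(m+\log n), \tag{5.2}
$$

with an absolute implied constant. This proves sufficiency.

Conversely, suppose that $m_n\ge\delta n$ along a subsequence, where $\delta>0$ may be taken as small as we wish. Along that subsequence, $\kappa(n,m_n)\ge\kappa(n,\lfloor\delta n\rfloor)$. By (5.2), the lower limit of $n^{-1}\log\kappa(n,m_n)$ is then at least

$$
\log2+\frac\delta2\log\frac1\delta-C\delta.
$$

This exceeds $\log2$ when $\delta$ is small. $\square$

### 5.3. Individual coefficients

**Corollary 5.3.** *Fix $m\ge3$ and $a^*\in\Delta$ with $0<a_j^*<1/2$ for all $j$. Suppose that none of the sums $\sum_j\pm a_j^*$ vanishes. If $n\to\infty$ and $\alpha/n\to a^*$, then $\|b_\alpha\|$ has exact order $2^nn^{(m-3)/2}$.*

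*Proof.* The map $\varphi\mapsto\sum_ja_j^*e^{i\varphi_j}$ has a zero, because the $a_j^*$ are the side lengths of a polygon. Its differential has rank two unless all the $e^{i\varphi_j}$ are collinear. By hypothesis, this does not happen at a zero.

By compactness and the implicit function theorem, $W_\alpha/n$ has a density on a fixed disc about the origin which is bounded above and away from zero, uniformly for large $n$. The expectation in (3.3) and the probability in (4.1) therefore both have order $1/n$. Finally, $p_\alpha^{-1}$ has order $n^{(m-1)/2}$ by (2.1). $\square$

**Remark 5.4.** On the triangle, the central coefficient has norm of order only $2^n$. The largest order, $2^nn^{1/4}$, is attained at $\alpha=(n/2,n/4,n/4)+O(1)$, where the triangle with sides $\alpha_j$ degenerates to a segment.

## 6. An explicit mixing measure from Jacobi and Hahn polynomials

Proposition 2.2 produces mixing measures through the Hahn–Banach theorem. We now show that the optimal order is attained by a polynomial density.

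### 6.1. The density

Let $D$ be the Dirichlet distribution on $\Delta$ with all parameters equal to $1/2$. Let $D^{\alpha}$ be its posterior given multinomial counts $\alpha$, that is, the Dirichlet distribution with parameters $\alpha_j+1/2$. For each $k$, let $(P_{k,i})_i$ be an orthonormal basis, in $L^2(D)$, of the Jacobi polynomials of degree $k$. Define

$$
g_\alpha(x)=\sum_{k=0}^n\sum_ib_\alpha(P_{k,i})P_{k,i}(x). \tag{6.1}
$$

This is the unique polynomial on $\Delta$ of degree at most $n$ such that

$$
\int fg_\alpha\,dD=b_\alpha(f)\qquad\text{whenever }\deg f\le n.
$$

The coefficients in (6.1) are Hahn polynomials in $\alpha$ [15]. By the posterior mixture representation of Griffiths and Spanò ([2], Section 5.2),

$$
b_\alpha(P_{k,i})=\frac{(n+m/2)_k}{n(n-1)\cdots(n-k+1)}\int P_{k,i}\,dD^{\alpha},
$$

where $(x)_k=x(x+1)\cdots(x+k-1)$.

If an exchangeable law $Q$ gives probability $q_\alpha$ to the counts $\alpha$, then

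$$
\xi_Q(dx)=\sum_\alpha q_\alpha\,g_\alpha(x)\,D(dx) \tag{6.2}
$$

is a mixing measure for $Q$.

### 6.2. Its total variation

**Proposition 6.1.** *For $n\ge m\ge2$ and every exchangeable law $Q$ on $\{1,\dots,m\}^n$, the measure (6.2) has total variation at most $C_m2^n\omega(n,m)$.*

*Proof.* It suffices to bound $\int|g_\alpha|\,dD$. Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb R^m$. Its image under $y\mapsto(y_1^2,\dots,y_m^2)$ is $D$. Put

$$
K(y,z)=[t^{2n}]\,(1-2t\,y\cdot z+t^2\,z\cdot z)^{-m/2}.
$$

For real unit vectors $y,z$, the reproducing kernel of the spherical harmonics of degree $k$ is the coefficient of $t^k$ in the Poisson kernel $(1-t^2)(1-2t\,y\cdot z+t^2)^{-m/2}$. Moreover, a form of degree $2n$ restricts on the sphere to a sum of harmonics of degrees $0,2,\dots,2n$. For both facts, see [13], Chapter IV. Summing these kernels gives

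$$
F(z)=\int F(y)K(y,z)\,\sigma(dy)
$$

for every form $F$ of degree $2n$. Both sides are forms of degree $2n$ in $z$, so the identity holds on $\mathbb C^m$.

The polynomial $y\mapsto[z^{2\alpha}]K(y,z)$ has degree at most $2n$ and is even in each variable. The uniqueness of $g_\alpha$ and (3.4) therefore give, on the sphere,

$$
g_\alpha(y_1^2,\dots,y_m^2)=p_\alpha^{-1}\,\mathbb E\big[K(y,\zeta)e^{-2i\alpha\cdot\theta}\big]. \tag{6.3}
$$

We claim that, for all complex $z$ with $|z|=1$,

$$
\int|K(y,z)|\,\sigma(dy)\le C_m\big(L(z)^{2n}+1.9^n\big). \tag{6.4}
$$

Assuming this, (3.1) and (6.3) give

$$
\int|g_\alpha|\,dD\le C_m\big(U_\alpha+1.9^n/p_\alpha\big).
$$

Since $p_\alpha^{-1}\le e^mn^{m/2}$, the proposition follows from Theorem 5.1.

To prove (6.4), take $z$ as in (3.2). Put $\delta=z\cdot z$, $L=L(z)$ and $\gamma=\delta/L^2$. By continuity we may assume that $\delta<1$. For a real unit vector $y$, factor

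$$
1-2t\,y\cdot z+\delta t^2=(1-\rho_1t)(1-\rho_2t),\qquad|\rho_1|\ge|\rho_2|.
$$

With $d_k=(m/2)_k/k!$, we then have

$$
K(y,z)=\sum_{k=0}^{2n}d_k\,d_{2n-k}\,\rho_2^k\,\rho_1^{2n-k}. \tag{6.5}
$$

If $\rho_1=0$, this vanishes. Otherwise write $\rho_1=LRe^{i\psi}$ with $R>0$. Since $\rho_1\rho_2=\delta$, we have $R\ge\sqrt\gamma$. Now $2\ell_1=L(1+\gamma)$ and $2\ell_2=L(1-\gamma)$, so the relation $\rho_1+\rho_2=2y\cdot z$ reads

$$
u\cdot y=\frac{R+\gamma/R}{1+\gamma}\cos\psi,\qquad v\cdot y=\frac{R-\gamma/R}{1-\gamma}\sin\psi.
$$

Put $r=\big((u\cdot y)^2+(v\cdot y)^2\big)^{1/2}\le1$. If $R>1$, both fractions exceed $1$, which is impossible. Hence $R\le1$. The second fraction is then non-negative and is the smaller of the two, so

$$
1-r\le1-\frac{R-\gamma/R}{1-\gamma}=(1-R)\,\frac{1+\gamma/R}{1-\gamma}. \tag{6.6}
$$

Suppose first that $\delta>1/2$. Then $L^2<1+\sqrt3/2<1.9$, and (6.5) gives

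$$
|K(y,z)|\le\binom{2n+m-1}{m-1}\big(1+\sqrt3/2\big)^n\le C_m1.9^n.
$$

Suppose now that $\delta\le1/2$. Then $\gamma\le1/2$, and (6.6) gives $1-R\ge(1-r)/4\ge(1-r^2)/8$. Thus

$$
|\rho_1|\le R_*:=Le^{-(1-r^2)/8}.
$$

Here $R_*>1$, because $L^2\ge1+\sqrt3/2$, while $|\rho_2|\le\sqrt\delta\le2^{-1/2}$. The sequence $d_k$ is non-decreasing, and $d_{2n}\le C_mn^{m/2-1}$. Hence (6.5) gives

$$
|K(y,z)|\le d_{2n}R_*^{2n}\sum_{k\ge0}d_k2^{-k/2}\le C_m\,n^{m/2-1}L^{2n}e^{-n(1-r^2)/4}.
$$

For $m=2$ this proves (6.4). For $m\ge3$, the variable $1-r^2$ has the $\operatorname{beta}(m/2-1,1)$ distribution under $\sigma$. Therefore

$$
\int e^{-n(1-r^2)/4}\,d\sigma\le C_mn^{-(m/2-1)},
$$

and (6.4) follows again. $\square$
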